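\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\ZZ{{\bf Z}}
\def\QQ{{\bf Q}}
\def\RR{{\bf R}}
\def\eps{\varepsilon}
\def\pn{\medskip\par\noindent}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.4cm}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Ellipses, horseshoes and billiard knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a smooth plane table with positive curvature and positive topological entropy. We prove that every knot and every link occurs as a periodic billiard trajectory in the cylinder $\Omega\times[0,1]$. The hypothesis holds for an open and dense set of tables, and ellipses are the only tables known to violate it. We also prove that ellipses are true exceptions: an explicit knot occurs in no elliptic cylinder. This disproves a conjecture of Lamm, of which a proof was published by Pecker.
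\pn {\bf keywords:} Billiard knots, Elliptic billiards, Alexander polynomial, Horseshoes, Pure braids
\end{abstract}
\tableofcontents

\section{Introduction}

A billiard knot in a convex body is a periodic billiard trajectory without double points, and a billiard link is a disjoint union of billiard knots. These notions are due to Jones and Przytycki \cite{JP}, who showed that a cube contains only Lissajous knots. Lamm and Obermeyer \cite{LO} showed that a circular cylinder also misses some knots. Koseleff and Pecker \cite{KP} realized every knot in a convex prism which depends on the knot.

It is harder to find a single convex body containing all knots. Lamm conjectured that an elliptic cylinder would do. The main theorem of Pecker's paper \cite{Pe} asserts that every knot and link is a billiard knot or link in $E\times[0,1]$, for every noncircular ellipse $E$.

\pn
In this paper we ask for which plane tables this conclusion holds. We find that it holds for every chaotic convex table, and that it fails for every ellipse.

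A {\em table} is a compact convex plane domain with $C^\infty$ boundary. It is an {\em oval} if its curvature is positive. A {\em horseshoe} is an infinite, compact, transitive, locally maximal hyperbolic set of the billiard map in the open phase annulus. A table has a horseshoe as soon as it has a transverse homoclinic orbit.

\pn
{\bf Theorem \ref{th:main}}
{\em Let $\Omega$ be a table with a horseshoe. Every knot (or link) is a billiard knot (or link) in $\Omega\times[0,1]$.}

\pn
This applies to every oval of positive topological entropy, hence to an open and dense set of ovals. It also applies to explicit tables such as $x^4+y^4\le1$ (corollary \ref{cor}). No arithmetic or genericity assumption is made on the lengths of the trajectories.

\pn
{\bf Theorem \ref{th:ellipse}}
{\em The connected sum of the pretzel knot $P(9,9,9)$ and the knot $7_7$ is not a billiard knot in $E\times[0,1]$, whatever the ellipse $E$.}

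\pn
Thus Lamm's conjecture and the main theorem of \cite{Pe} are false. The proof in \cite{Pe} rests on the linear independence of certain arc lengths, and we show in remark \ref{rem:gap} where it breaks down.

One would like to conclude that the cylinder over an oval contains all knots if and only if the oval is not an ellipse. Our theorems prove this except for nonelliptic ovals of zero entropy. We know no such oval, but we cannot exclude their existence. To do so would be a strong form of Birkhoff's conjecture, and it is not covered by the recent preprints \cite{OAI}, which assume a foliation by invariant curves near the boundary.

The constructions of \cite{KP,Pe} use Kronecker's theorem and a very large number of vertical oscillations. We keep the number of oscillations equal to the bridge number, and we use very long plane trajectories instead. That a hyperbolic set of a three-dimensional flow can carry all links was discovered by Ghrist \cite{Gh}. His universal templates are not used here.

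\pn
Section 2 deals with ellipses and is independent of the rest. We show that the crossing signs of a billiard knot without symmetry have a product form, and we deduce a congruence for its Alexander polynomial.

In section 3, we glue homoclinic trajectories of a horseshoe, and we control the side on which two balls pass each other.

In section 4, we replace the two balls by two trains of balls, and we determine a group of braids that the trains can describe.

In section 5, we join the trains at the floor and at the ceiling, and we prove theorem \ref{th:main}.

\section{Billiard knots in an elliptic cylinder}

\subsection{Separation of the crossing signs}

Let $n$ and $p$ be coprime. In the annulus $\RR/2n\ZZ\times[0,p]$, the closed curve
\begin{equation}\label{star}
\tau\longmapsto (x,r)=\bigl(\tau,\ {\rm dist}(\tau,2p\ZZ)\bigr),\qquad \tau\in\RR/2np\ZZ,
\end{equation}
is the usual projection of a torus knot with $p$ strings. Its crossings are the integer points with $0<r<p$ and $x\equiv r \pmod 2$. We say that a knot diagram with this projection is {\em separated} if $n$ is odd and the sign of the crossing $(x,r)$ is
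$$\eta(x)\,\eps(r),\qquad\mbox{where }\ \eta=\pm1,\quad \eps=\pm1,\quad \eta(x+n)=\eta(x).$$

\begin{proposition}\label{separated}
Let $K$ be a nontrivial billiard knot in $E\times[0,1]$. Then $K$ has period $2$, or it is strongly positive amphicheiral, or it has a separated diagram.
\end{proposition}
\Pf
Let $t$ be the arc length of the horizontal projection of $K$, let $L$ be the least period of this projection, and let $z(t)$ be the height. The function $z(t+L)-z(t)$ has mean zero, so it vanishes somewhere. As $K$ has no double point, $L$ is a period of $K$. Hence $z$ is an increasing function of $\cos(2\pi mt/L+\varphi)$ for some integer $m$, and $z(t+L/2)$ is $z(t)$ or $1-z(t)$.

Suppose that the shift by $L/2$ acts on the projection as a symmetry of $E$. Then it acts on $K$ as an isometric involution of space, which preserves the orientation of $K$ and fixes no point of $K$. This is not the reflection in a plane, since $K$ would cross that plane. So it is a half-turn or a central symmetry, and we are in one of the first two cases.

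Let us use the elliptic coordinates $(\cos u\cosh v,\ \sin u\sinh v)$, in which $E=\{|v|\le v_0\}$ after scaling. The metric is $(\sin^2u+\sinh^2v)(du^2+dv^2)$. We define a new time $\tau$ by
\begin{equation}\label{time}
dt=(\sin^2u+\sinh^2v)\,d\tau .
\end{equation}
The classical separation of variables gives
$$\dot u^2=\sin^2u+h,\qquad \dot v^2=\sinh^2v-h,$$
where $h\ge-1$ is constant. A bounce only changes the sign of $\dot v$. If $h=-1$ or $h=0$, a periodic trajectory is an axis of $E$ (see \cite{T}), and $K$ would be planar.

Let $-1<h<0$. Then $u$ oscillates in $(0,\pi)$ and $v$ oscillates in $[-v_0,v_0]$. Half a period of $u$ changes $u$ to $\pi-u$, and half a period of $v$ changes $v$ to $-v$. Half the period of the projection is a multiple of both half-periods, so it acts as a symmetry of $E$.

Let $h>0$. Then $u$ is monotone, and $v>0$ oscillates between the caustic and the boundary. After an affine change of $\tau$, the angle $u$ advances by $\pi$ in time $n$, and $v$ is an increasing function of ${\rm dist}(\tau,2p\ZZ)$, with $n$ and $p$ coprime. So the projection is the curve (\ref{star}). If $n$ is even, the shift by $np$ acts as the central symmetry of $E$.

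Suppose that $n$ is odd. By (\ref{time}) we have
$$t=\frac{L\tau}{2np}+F(\tau)+G(\tau),$$
where $F$ has period $n$, and $G$ is odd with period $2p$. Let us write $m/2np=i/n+j/2p$ with $i,j\in\ZZ$. Then $2\pi mt/L+\varphi=\Phi(\tau)+\Psi(\tau)$, where
$$\Phi(\tau)=2\pi\Bigl(\frac{i\tau}{n}+\frac{mF(\tau)}L\Bigr)+\varphi,\qquad
\Psi(\tau)=2\pi\Bigl(\frac{j\tau}{2p}+\frac{mG(\tau)}L\Bigr).$$
Modulo $2\pi$, the function $\Phi$ has period $n$, and $\Psi$ is odd with period $2p$. The two parameters of the crossing $(x,r)$ satisfy $\tau_\pm\equiv x\pmod{2n}$ and $\tau_\pm\equiv\pm r\pmod{2p}$. As for Lissajous and cylinder knots (\cite{JP,LO}), the difference of the heights has the sign of
$$\cos\bigl(\Phi(x)+\Psi(r)\bigr)-\cos\bigl(\Phi(x)-\Psi(r)\bigr)=-2\sin\Phi(x)\,\sin\Psi(r).$$
Hence the diagram is separated.

For a circle the proof is the same, with the coordinates $e^v(\cos u,\sin u)$, and with $0$ and $e^{2v}$ in place of $\sin^2u$ and $\sinh^2v$.
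\EPf

\begin{remark}\label{rem:gap}\rm
Taking $m=1$, we see that $t(\tau_+)-t(\tau_-)$ modulo $L$ depends only on $r$. For example, the five crossings of a billiard pentagram cut off five triangles with the same perimeter. This also follows from Graves' theorem. So the arc lengths of the crossings are linearly dependent over $\QQ$, contrary to \cite[Proposition 17]{Pe}.

The proof given there uses branch points of $\sqrt{{\rm sn}^2z+c^2/(1-c^2)}$, where $x^2+y^2/c^2=1$ is the caustic. But for confocal ellipses, the modulus of that parametrization satisfies $k^2=-(1-c^2)/c^2$. The radicand is then $-{\rm dn}^2z/k^2$, and its square root has no branch point.
\end{remark}

\subsection{A congruence for the Alexander polynomial}

Let $\Delta_K(t)$ be the Alexander polynomial of $K$. Let $H(K)$ be the first homology group of the double branched cover, which is finite of odd order.

\begin{proposition}\label{congruence}
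Let $K$ have a separated diagram, and let $q$ be an odd prime. Suppose that the $q$-primary part of $H(K)$ is $\ZZ/q\oplus\ZZ/q^a\oplus\ZZ/q^b$, with $1<a<b$. Then $\Delta_K$ belongs to the ideal $\bigl(q^2,(t+1)^3\bigr)$.
\end{proposition}
\Pf
The regions of the diagram are the integer points $(x,r)$ with $0<r<p$ and $x\not\equiv r\pmod 2$, and two more regions $r=0$ and $r=p$. Since $n$ is odd, we lose nothing by reducing $x$ modulo $n$. Then the crossings are all the points of $\ZZ/n\times\{1,\ldots,p-1\}$. A function on the regions is a function on $\ZZ/n\times\{0,\ldots,p\}$ which is constant on the row $r=0$ and on the row $r=p$. We set
$$\partial_xf=f(x+1,r)-f(x-1,r),\qquad \Sigma_xf=f(x+1,r)+f(x-1,r),$$
and we define $\partial_r$ and $\Sigma_r$ similarly.

Alexander's matrix \cite{Al} sends a function on the regions to a function on the crossings. At a crossing of sign $s$, it is given by
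$$M_tf=t^{(1-s)/2}f(x+1,r)+t^{(1+s)/2}f(x-1,r)-f(x,r+1)-t\,f(x,r-1).$$
Thus $M_t=M+(t+1)M'$, where
$$M=\eta\,\eps\,\partial_x-\partial_r,\qquad 2M'=\Sigma_x-\Sigma_r-M .$$
If we delete the columns of two adjacent regions, the determinant of $M_t$ is $\pm t^k\Delta_K$, and $M$ presents $H(K)$. We call $f$ {\em trivial} if it depends only on the parity of $r$. Trivial functions are killed by $M$, and they take arbitrary values on the two deleted regions.

Let ${\cal C}$ be the group of $\QQ/\ZZ$-valued solutions of $Mf=0$, modulo the trivial ones. Let ${\cal C}^*$ be the $\QQ/\ZZ$-valued kernel of the transpose of $M$. By the Smith normal form, both groups are isomorphic to $H(K)$, and the sum $\sum g\,Mf$, computed on rational lifts, is a perfect pairing ${\cal C}^*\times{\cal C}\to\QQ/\ZZ$.

\pn
{\em A symmetric form and a skew operator.}
For rational functions on the regions, let $B(f,g)=\sum(\partial_xf)(Mg)$. Summation by parts gives
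$$B(f,g)=\sum\eta\,\eps\,\partial_xf\,\partial_xg-\sum_{r=0}^{p-1}\sum_x\bigl(\partial_xf(x,r)\,g(x,r+1)+\partial_xg(x,r)\,f(x,r+1)\bigr),$$
so $B$ is symmetric. Consequently $\partial_x$ maps ${\cal C}$ to ${\cal C}^*$. If $\partial_xf=0$, then $f$ depends only on $r$, and $Mf=0$ shows that $f$ is trivial. Hence $\partial_x:{\cal C}\to{\cal C}^*$ is an isomorphism, and $B$ induces a nondegenerate symmetric form on ${\cal C}$.

Let $X=\eta\,\partial_x$. This operator acts on the functions on the regions, and $MX=XM$. So it acts on ${\cal C}$. Another summation by parts gives $B(Xf,g)=-B(f,Xg)$. As ${\cal C}$ has odd order, we have $B(w,Xw)=0$ for all $w\in{\cal C}$.

\pn
{\em The operator $X$ modulo $q$.}
Let $V$ be the subgroup of ${\cal C}$ killed by $q$. It is the three-dimensional space of solutions modulo $q$, taken modulo the trivial ones. The subspaces $V_k=V\cap q^{k-1}{\cal C}$ are invariant under $X$, and $\dim V_k/V_{k+1}\le1$ by hypothesis. So $X$ is triangular on $V$.

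Let $v$ be an eigenvector, and write $v=q^{k-1}w$ with $v\notin V_{k+1}$. Since $B$ is nondegenerate, there is $w'$ such that $q^kw'=0$ and $B(v,w')\ne0$. The element $q^{k-1}w'$ is a multiple of $v$ modulo $q^k{\cal C}$, and $B(v,w')=B(w,q^{k-1}w')$. Therefore $B(w,v)\neq0$. But $B(w,Xv)=q^{k-1}B(w,Xw)=0$, so the eigenvalue is $0$. Hence $X$ is nilpotent on $V$.

From now on we compute modulo $q$. The function $Xf$ vanishes for $r=0$. If it is trivial, it is therefore a multiple of the indicator function $\chi$ of the odd rows. If it is zero, then $f$ is trivial. So the kernel of $X$ in $V$ is a line, and $X$ has a single Jordan block. We obtain solutions $f_1,f_2,f_3$ such that
$$Xf_3=f_2,\qquad Xf_2=f_1,\qquad Xf_1=\chi .$$
The only invariant plane is spanned by $f_1$ and $f_2$, so this plane is $V_2$.

\pn
{\em Two vanishing sums.}
Let us show that
\begin{equation}\label{vanish}
\sum(\partial_xf_1)(M'f_1)=\sum(\partial_xf_2)(M'f_1)=0 .
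\end{equation}
For functions of $x$ alone, let $\langle u,v\rangle=\sum_x\eta\,uv$. The operator $X$ is skew for this form. We have $\partial_xf_1=\eta\chi$ and $\partial_xf_2=\eta f_1$. So it is enough to prove that
$$\langle u,v\rangle=\langle u,\Sigma_xv\rangle=0$$
when $v$ is a row of $f_1$, and $u$ is a constant or a row of $f_1$.

The first product vanishes because $X^2u=0$ and $v$ lies in the image of $X^2$. If $v$ is an even row, it is constant and $\Sigma_xv=2v$. If $v$ is an odd row, then $\partial_xv=\eta$, whence $\Sigma_xv=X(v^2)$. As $Xu$ is a constant $c$, we get
$$\langle u,\Sigma_xv\rangle=-\langle c,v^2\rangle=-c\,\langle v,v\rangle=0 .$$
This proves (\ref{vanish}). These sums do not change if we add a trivial function to $f_1$, since its image under $M'$ depends only on $r$.

\pn
{\em The determinant.}
Let us reduce the square matrix $M$ to ${\rm diag}(q^b,q^a,q,1,\ldots,1)$ over the integers localized at $q$. Let $M''$ be the upper left $2\times2$ block of $M'$ in the same bases. Up to a unit, we have
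$$\Delta_K\equiv q\,(t+1)^2\det M''\quad\bmod\bigl(q^2,(t+1)^3\bigr).$$
Modulo $q$, the block $M''$ is the matrix of $M'$ between $V_2$ and the corresponding plane $\partial_xV_2$ of ${\cal C}^*$. It is singular by (\ref{vanish}), which concludes the proof.
\EPf

\subsection{A knot missing from all elliptic cylinders}

We shall need two classical results, both valid up to a factor $\pm t^k$. If $K$ is strongly positive amphicheiral, then $\Delta_K$ is a square (Hartley and Kawauchi \cite{HK}). If $K$ has period $2$, then
\begin{equation}\label{murasugi}
\Delta_K(t)\equiv Q(t)^2\,(1+t+\cdots+t^{\lambda-1})\pmod 2
\end{equation}
for some polynomial $Q$ and some $\lambda\ge1$ (Murasugi \cite{Mu}). So (\ref{murasugi}) holds in both cases.

\begin{theorem}\label{th:ellipse}
The connected sum $K$ of the pretzel knot $P(9,9,9)$ and the knot $7_7$ is not a billiard knot in $E\times[0,1]$, whatever the ellipse $E$. The same is true of every knot with the same invariants $\Delta_K$ and $H(K)$.
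\end{theorem}
\Pf
The pretzel knot has the Seifert matrix $\left(\begin{smallmatrix}9&5\\4&9\end{smallmatrix}\right)$, and $7_7$ has determinant $21$. We obtain $H(K)=\ZZ/9\oplus\ZZ/27\oplus\ZZ/21$ and
$$\Delta_K=(61t^2-121t+61)(t^4-5t^3+9t^2-5t+1).$$
Modulo $2$, this polynomial is square-free and equals $t^6+t^4+t^3+t^2+1$. So (\ref{murasugi}) fails.

The first factor is $61(t+1)^2-243t$. Modulo $\bigl(9,(t+1)^3\bigr)$ we find
$$\Delta_K\equiv61\cdot21\,(t+1)^2\equiv3(t+1)^2\not\equiv0 .$$
By proposition \ref{congruence} with $q=3$, the knot $K$ has no separated diagram. We conclude by proposition \ref{separated}.
\EPf

\section{Trajectories in a horseshoe}

From now on, $\Omega$ is a table with a horseshoe $\Lambda$, and $T$ is the billiard map. Plane trajectories are parametrized by arc length. We refer to \cite{KH} for the basic properties of hyperbolic sets: expansivity, growth of periodic points, and shadowing.

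A {\em Jacobi field} along a trajectory is the first order displacement of a neighbouring trajectory, measured to the left. These fields form a plane. Each of them is affine on every chord, and a nonzero field vanishes at most once on a chord. Along a trajectory of $\Lambda$ there is a stable field and an unstable field, and they are independent.

\subsection{Loops and their gluing}

\begin{lemma}\label{basic}
{\rm (a)} Some periodic trajectory of $\Lambda$ has no perpendicular bounce.

{\rm (b)} The unstable field of a trajectory of $\Lambda$ has a zero, and every nearby Jacobi field along a nearby trajectory has a zero close to it.
\end{lemma}
\Pf
(a) The number of points of period $n$ in $\Lambda$ has exponential growth rate $h>0$, the entropy of $\Lambda$. A trajectory retraces itself after a perpendicular bounce. So if two points of period $n$ are perpendicular bounces, and if they stay close during $n/2$ steps, they stay close forever and coincide. Hence these trajectories have growth rate at most $h/2$.

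(b) Let us change the sign of the field $J$ on every second chord. Then $J$ is continuous, and at a bounce of angle $\psi$ and curvature $k\ge0$ its slope jumps by $-2kJ/\sin\psi$. If $J$ had no zero, $|J|$ would be concave and positive on $\RR$, hence constant. This is impossible for an unstable field. The function $J$ changes sign at each of its zeros, so they persist.
\EPf

We fix a trajectory $o$ as in (a), and we scale the table so that its length is $1$. By Hartman's theorem on plane saddles \cite{Ha}, its return map is
$$(x,y)\mapsto(\lambda x,\ y/\lambda),\qquad|\lambda|>1,$$
in suitable $C^1$ coordinates. The Jacobi fields $J^u$ and $J^s$ given by $\partial/\partial x$ and $\partial/\partial y$ satisfy $J^u(\tau+1)=\lambda J^u(\tau)$ and $J^s(\tau+1)=J^s(\tau)/\lambda$.

A {\em loop} is a trajectory $a$ of $\Lambda$, together with real numbers $\theta^\pm(a)$ such that
$$a(t)-o\bigl(t+\theta^\pm(a)\bigr)\to0\qquad\mbox{when }t\to\pm\infty.$$
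Its {\em lag} is $\ell(a)=\theta^+(a)-\theta^-(a)$. We count the turns around $o$ by $t+\theta^\pm$. At turn $k$, the coordinates of $a$ are $(\alpha(a)\lambda^k,0)$ in the far past, and $(0,\beta(a)\lambda^{-k})$ in the far future. For $a=o$ we take $\ell=\alpha=\beta=0$. Otherwise $\alpha$ and $\beta$ are nonzero, and each of them, up to a power of $\lambda$, determines the orbit of $a$.

Since $o$ is not its own reverse, no loop is the reverse of a loop. In particular a loop has no perpendicular bounce, and loops on distinct orbits have no common chord. We fix two loops $c$ and $c'$ such that $o,c,c'$ lie on distinct orbits.

Let $a_1,\ldots,a_n$ be loops, and let $N_1,\ldots,N_{n-1}$ be large integers. We translate the times so that $\theta^+(a_i)=\theta^-(a_{i+1})+N_i$, and we jump from $a_i$ to $a_{i+1}$ near turn $N_i/2$ of $a_i$. The shadowing lemma gives a loop
$$a_1*_{N_1}a_2*_{N_2}\cdots*a_n ,$$
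whose turns are numbered like those of $a_1$ in the past and those of $a_n$ in the future. We call $N_i$ the {\em length} of the $i$-th {\em junction}. The shadowing errors decrease exponentially away from the jumps. So when all the lengths tend to infinity, the errors in position and in time tend uniformly to $0$. Gluing a cyclic sequence of loops gives a periodic trajectory in the same way.

\begin{lemma}\label{glue}
Let the loops be fixed, and let all the lengths tend to infinity.

{\rm (a)} At turn $k$ of a junction $a*_Na'$, the coordinates are
$$\bigl((\alpha(a')+o(1))\,\lambda^{k-N},\ (\beta(a)+o(1))\,\lambda^{-k}\bigr).$$

{\rm (b)} Let $a\ne o$. Its stable and unstable fields $J^s_a$ and $J^u_a$ can be normalized so that the following holds. If $N-N'$ is bounded, a trajectory containing $a'*_Na*_{N'}a''$ is displaced from any bounded piece of $a$ by
$$\lambda^{-N}\beta(a')\,J^s_a+\lambda^{-N'}\alpha(a'')\,J^u_a+o(|\lambda|^{-N}).$$

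{\rm (c)} We have $\ell(c*_Nc)=2\ell(c)-N+\eps_N$, where $\eps_N\to0$ and $\eps_N\ne0$. The lags of all loops are dense in $\RR$.
\end{lemma}
\Pf
(a) The coordinates converge at a fixed turn near each end of the junction, and the return map is linear in between.

(b) Consider the coordinate $y$ at a fixed early turn of $a$, and the coordinate $x$ at a fixed late turn. They are local equations of the unstable and stable manifolds of $o$, which are transverse along $a$. So they are $C^1$ coordinates on the trajectories near $a$. Their values are given by (a).

(c) We use the classical relation between action and area \cite{MMP}. Let $h$ be the length of a chord, and let $\omega=\cos\psi\,ds$, so that $T^*\omega-\omega=dh$. Let $z$ be a point of $c*_Nc$ in the middle of the junction. Let $z_0,z_1,z_2$ be the nearby points of $o$ and of the two copies of $c$. They are the corners of a small rectangle, with stable sides $z_0z_1$ and $z_2z$, and unstable sides $z_0z_2$ and $z_1z$. We have
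$$\pm\eps_N=\sum_{k\in\ZZ}\bigl(h(T^kz)-h(T^kz_1)-h(T^kz_2)+h(T^kz_0)\bigr).$$
The terms $k\ge0$ telescope along the stable sides, and the terms $k<0$ along the unstable sides. The sum is $\pm\oint\omega$, the area of the rectangle, which is small and nonzero.

By gluing, the closure of the set of lags modulo $1$ is a semigroup, hence a closed subgroup of $\RR/\ZZ$. It contains all the $\eps_N$, so it is the whole circle. Finally, we may add any integer to $\theta^+$.
\EPf

\subsection{Motions of two balls}

A {\em motion} is a pair of loops $X=(a,b)$. We see it as two balls, which are at $a(t)$ and $b(-t)$ at time $t$. Its entry and exit {\em phases} are
$$\sigma^-=\theta^-(a)+\theta^+(b),\qquad\sigma^+=\theta^+(a)+\theta^-(b).$$
Its {\em drift} is $\sigma^+-\sigma^-=\ell(a)-\ell(b)$. By translating the time of one loop, we can {\em place} a motion at any entry phase. The {\em mirror} of $X$ is $\overline X=(b,a)$. It is $X$ run backwards with the balls exchanged, and it has the opposite drift. If $X'=(a',b')$ is placed at the exit phase of $X$, we set
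$$X*_NX'=(a*_Na',\ b'*_Nb).$$

We call a phase $\sigma$ {\em regular} if $o(\tau)=o(\sigma-\tau)$ holds only at the parameters $\tau_k=(\sigma+k)/2$, $k\in\ZZ$, and if these are not bounces. This excludes finitely many values modulo $1$. If the exit phase is regular, then at large times the balls come close only when they pass each other head-on near the points $o(\tau_k)$. To first order, their lateral distance is then
$$P_k=\beta(a)J^s(\tau_k)-\alpha(b)J^u(\tau_k-k),\qquad P_{k+2}=P_k/\lambda .$$
Its sign is the {\em side} of the passing. At the entry, the corresponding numbers are
$$Q_k=\alpha(a)J^u(\tau_k)-\beta(b)J^s(\tau_k-k),\qquad Q_{k+2}=\lambda Q_k .$$
A placed motion is {\em clear} if its phases are regular, its balls never collide, and $P_0P_1Q_0Q_1\ne0$. This is an open condition on the phase. The junction of $X$ and $X'$ is {\em clear} if
\begin{equation}\label{clear}
P_k+\lambda^jQ'_k\ne0\qquad\mbox{for }k=0,1\mbox{ and all }j\in\ZZ .
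\end{equation}

\begin{lemma}\label{junction}
A motion obtained by gluing clear motions along long enough clear junctions is clear. The sides of the passings in a junction of length $N$ do not change when the phase and the numbers $\alpha,\beta$ are perturbed by less than a constant independent of $N$.
\end{lemma}
\Pf
Let $m_k=|\lambda|^{-k/2}+|\lambda|^{k/2-N}$. By lemma \ref{glue}(a), the lateral distance at the $k$-th passing of a junction is $P_k+\lambda^{-N}Q'_k+o(m_k)$ when $k$ and $2N-k$ are large. A perturbation of size $\eps$ changes it by $O(\eps m_k)$. On the other hand, (\ref{clear}) and $P_kQ'_k\neq0$ show that $|P_k+\lambda^{-N}Q'_k|/m_k$ is bounded below by a positive constant. The two infinite ends are treated in the same way. What remains is a finite number of bounded time intervals, on which the glued motion converges to the given ones.
\EPf

We shall use the four {\em letters}
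$$C=(c,o),\qquad Y=(c',o),\qquad\overline C,\qquad\overline Y .$$
Each of them is clear at all but countably many phases, because two distinct chords meet at most once. As a function of $\tau_k$, the left side of (\ref{clear}) is the Jacobi field
$$\bigl(\beta(a)-\lambda^{j+k}\beta(b')\bigr)J^s+\bigl(\lambda^j\alpha(a')-\lambda^{-k}\alpha(b)\bigr)J^u .$$
For two letters, it is zero only if they are mirrors of each other. Every other junction of letters is therefore clear at all but countably many phases. Consider the two words of drift zero
$$W=C\,C\,Y\,\overline C\,\overline Y\,\overline C,\qquad W'=\overline C\,\overline C\,\overline Y\,C\,Y\,C .$$
We choose a phase $\sigma_0$ at which their letters and junctions are clear, as well as the junction of $C$ with $C$. The same is then true for the mirrors, and for all phases in a compact interval $I$ centred at $\sigma_0$. We call a number {\em small} if its absolute value is less than $|I|/100$.

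A {\em connector} is a motion of small drift obtained by gluing $W$ or its mirror with long junctions. It begins with $C$ and ends with $\overline C$. A {\em stage} is a motion $\overline C*X*C$, where $X$ is any motion and the two junctions are long. Here ``long'' means that lemma \ref{junction} gives, for all phases in $I$:
\begin{itemize}
\item connectors are clear;
\item a junction from a stage to a connector has the same sides as the junction of $C$ with $C$ of the same length;
\item a junction from a connector to a stage has the same sides as its mirror, the junction of $\overline C$ with $\overline C$.
\end{itemize}
By gluing $W'$, we fix a stage $F$ of small drift which is clear at the phases of $I$.

There are connectors whose drift is nonzero and as small as we wish. Indeed, give the first junction of $W$ a large length $N$, and let the other lengths tend to infinity. By lemma \ref{glue}(c), the drift tends to $\eps_N$.

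\subsection{A passing whose side can be chosen}

\begin{lemma}\label{switch}
There exist a stage $A=(a,a)$, a connector $B_0$, a phase $\sigma_*$ with $\sigma_*-\sigma_0$ small, and a small $\kappa>0$, with the following properties. Let $A$ be placed at a phase $\sigma$ with $|\sigma-\sigma_*|\le5\kappa$.

{\rm (a)} The balls of $A$ collide exactly once, head-on, on a fixed chord and at distance more than $2\kappa$ from its ends.

{\rm (b)} Consider a motion containing $B_0*_NA*_{N'}\overline{B_0}$, where $N$ is even and $N'=N\pm2$. When all the lengths tend to infinity, the collision is replaced by a passing. Up to a fixed sign, its side is the sign of $(N'-N)(\sigma-\sigma_*)$, uniformly for $\sigma$ away from $\sigma_*$.
\end{lemma}
\Pf
Let $Z=(d,o)$, where $d$ is a loop. We glue the word $\overline C\,\overline Z\,(c,c)\,Z\,C$ with four equal lengths. The two loops obtained are the same, so this is a stage $A=(a,a)$. We can write its balls as $a(\tau+t)$ and $a(\tau-t)$. Both its phases are then equal to $2\tau+\theta^+(a)+\theta^-(a)$.

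By lemma \ref{basic}, the field $J^u_c$ has a zero. Since the lags are dense, we can choose $d$ so that the phase of our word is close to $\sigma_0$ when the balls of $(c,c)$ collide at this zero. If the four lengths are large, $J^u_a$ has a zero $\tau_\infty$ whose phase is close to $\sigma_0$. We now fix $a$.

A stage has no collision at large $|t|$ when its phase is in $I$. Hence only finitely many $\tau$ near $\tau_\infty$ are bounces or give a collision at a time $t\ne0$.

Let $B_0=(b_1,b_2)$ be obtained by gluing $W$. When its lengths tend to infinity, $\alpha(b_2)$ tends to $\alpha(c)\neq0$, while $\beta(b_1)$ is nonzero and tends to $0$. So the field
$$J=\beta(b_1)J^s_a-\alpha(b_2)J^u_a$$
has a zero $\tau_*$ which tends to $\tau_\infty$. We have $\tau_*\neq\tau_\infty$, because $J^s_a(\tau_\infty)\ne0$. We fix $B_0$ so that $\tau_*$ avoids the finite set above. Let $\sigma_*$ be its phase. Then (a) holds if $\kappa$ is small enough.

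In (b), the first ball follows $b_1*_Na*_{N'}b_2$, and the second follows $b_1*_{N'}a*_Nb_2$ backwards. By lemma \ref{glue}(b), their lateral distance at $a(\tau)$ is
$$(\lambda^{-N}-\lambda^{-N'})\,J(\tau)+o(\lambda^{-N}).$$
On our chord, $J(\tau)$ is a nonzero multiple of $\tau-\tau_*=(\sigma-\sigma_*)/2$.
\EPf

We also take $\kappa$ smaller than the length of every chord of $\Lambda$.

\section{Trains and braids}

Let $m\ge2$. We choose numbers such that
\begin{equation}\label{delta}
0<\delta_1<\cdots<\delta_m<\kappa,\qquad 0<\delta'_1<\cdots<\delta'_m<\min_i(\delta_{i+1}-\delta_i).
\end{equation}
In a motion $(a,b)$, we replace the two balls by two {\em trains}
$$U_i(t)=a(t+\delta_i),\qquad D_j(t)=b(-t+\delta'_j),\qquad 1\le i,j\le m .$$
A train lies on an arc with at most one bounce, which is not perpendicular. So its balls never collide with each other. The pair $(U_i,D_j)$ performs our motion with the phase increased by $\delta_i+\delta'_j$. These sums increase with the lexicographic order on the pairs $(i,j)$.

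\subsection{Two lemmas on pure braids}

Let $P_{2m}$ be the pure braid group, based at a position where $U_1,\ldots,U_m,D_1,\ldots,D_m$ lie in this order on a line. Let
$$G=\ker\,(P_{2m}\to P_m\times P_m)$$
be the group of the braids whose restriction to each train is trivial.

Let the trains pass each other along the line. For a set $S$ of pairs, let $h_S$ be the passing in which $U_i$ goes below $D_j$ if $(i,j)\in S$, and above it otherwise. We set $g_S=h_Sh_\emptyset^{-1}$. When $S$ contains all the pairs, $g_S$ is the braid $\zeta$ in which one train goes once around the other by translation.

\begin{lemma}\label{generators}
As a semigroup, $G$ is generated by $\zeta^{-1}$ and the $g_S$, where $S$ is an initial or a final segment of the lexicographic order.
\end{lemma}
\Pf
Let $\xi_{ij}=g_{\{(i,j)\}}$. Then $g_S$ is the product of the $\xi_{ij}$, $(i,j)\in S$, in the order of the passing times $(\delta'_j-\delta_i)/2$. With $y_i=\xi_{i1}\cdots\xi_{im}$, we have $\zeta=y_m\cdots y_1$. The segments give the elements
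$$\xi_{i1}\cdots\xi_{ij}\ y_{i-1}\cdots y_1\qquad\mbox{and}\qquad y_m\cdots y_{i+1}\ \xi_{i,j+1}\cdots\xi_{im}.$$
Taking $j=m$ and using $\zeta^{-1}$, we see that our semigroup contains $(y_i\cdots y_1)^{\pm1}$, hence all the $y_i^{\pm1}$. So it contains $\xi_{i1}\cdots\xi_{ij}$ and its inverse $\xi_{i,j+1}\cdots\xi_{im}\,y_i^{-1}$. It is therefore the group $G'$ generated by the $\xi_{ij}$.

Let us move the first train above the line, and bend the trains so that the $2m$ points are in convex position. Then $\xi_{ij}$ is the full twist about the segment $U_iD_j$. The twists about all the segments generate $P_{2m}$. For fixed $j$, the $\xi_{ij}$ generate the kernel of the map which forgets $D_j$ in the pure braid group of $U_1,\ldots,U_m,D_j$. So the pure braid group of the first train normalizes $G'$, and similarly for the second train. These two groups commute, and they generate $P_{2m}$ together with $G'$. Since $G'\subset G$, we conclude that $G'=G$.
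\EPf

Every link has an $m$-bridge position for some $m\geq2$. Let us orient it, and label its ascending and descending strands $U_i$ and $D_i$. We do this so that the lower arcs join $U_i$ to $D_i$. The upper arcs then join $U_i$ to $D_{\pi(i)}$, where $\pi$ is a permutation.

\begin{lemma}\label{plat}
Consider any two trivial tangles which join the labels in the same way as the lower and upper arcs of our link. Then this link is obtained by inserting an element of $G$ between them.
\end{lemma}
\Pf
Trivial tangles joining the same labels are homeomorphic, with labels and ambient orientation preserved. So the link is obtained by inserting some $g\in P_{2m}$. We may multiply $g$ by any pure braid preserving the lower tangle. It is enough to see that these braids map onto $P_m\times P_m$.

We use moves of Hilden \cite{Hi}. Shrink the $i$-th lower arc, and carry it around $U_j$, passing under the $j$-th arc. This preserves the tangle. On the strands $U$ it gives the standard generator in which $U_i$ goes around $U_j$, and on the strands $D$ it gives the trivial braid. Going around $D_j$ gives the generators of the second factor.
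\EPf

The link depends only on the image of the inserted braid in the mapping class group of the sphere with $2m$ marked points. We say that two braids with the same image are {\em equivalent}. The full twists of the two trains are equivalent, since on the sphere a curve which surrounds one train also surrounds the other.

\subsection{The braids described by two trains}

We fix a connector $B_1$ with nonzero drift. We take this drift smaller in absolute value than a tenth of the least difference between the sums $\delta_i+\delta'_j$.

A {\em block} is one of the stages $F,\overline F,A$, followed by one of the connectors $B_0,\overline{B_0},B_1,\overline{B_1}$. A {\em program} is a sequence of blocks of total drift zero, placed at the phase $\sigma_*$. It is to be glued after a connector and before a stage. We give the two junctions of each connector the same length, which is $N$ or $N+2$, where $N$ is a large even integer.

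\begin{proposition}\label{program}
There exists $\mu>0$ with the following property. For every $g\in G$ there is a program in which, for all large even $N$, the trains describe a braid equivalent to $g$. This remains true if each ball is early or late by less than $\mu$, and has speed $1+O(1/N)$. It also remains true if the balls of a train follow different fixed loops outside the program and the connector that precedes it.
\end{proposition}
\Pf
Let $R$ be the position of the two balls of $C$ at a fixed late time, between two passings. It depends continuously on the exit phase in $I$, and we identify all these positions and the nearby ones. Let $\overline R$ be obtained by exchanging the balls. A stage leads from $\overline R$ to $R$. A connector, with its two junctions, leads from $R$ to $\overline R$. We use the first half of $A$ to identify $\overline R$ with the base point of $P_{2m}$.

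If $X$ is a connector, or $F$, or $\overline F$, the vector joining the balls turns by an angle $2\pi w(X)$, with $w(X)\in\frac12+\ZZ$. We have $w(\overline X)=-w(X)$. The two junctions of a connector have the sides of two mirror junctions of the same length, so their contributions cancel. Hence $w(X)$ does not depend on $N$.

Consider a block $XB$ with $X\ne A$. The trains lie on two disjoint moving arcs. Their braid is determined by the winding number of one arc around the other, and by the turning number of each arc. During the block, the two balls follow the same loops and make the same number of turns along $o$, but one of them goes backwards. So the turning numbers are opposite. As the two full twists are equivalent, the braid is equivalent to $\zeta^{w(X)+w(B)}$.

Now consider a block $A\,\overline{B_0}$ preceded by $B_0$. Let it be placed at a phase $\sigma$ between $\sigma_*-3\kappa$ and $\sigma_*+\kappa$, and let the two connectors have junctions of different lengths. By lemma \ref{switch}, the trains make a passing $h_S$. The set $S$ is
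$$\{(i,j):\ \sigma+\delta_i+\delta'_j<\sigma_*\}$$
or its complement, and we choose which one by giving the length $N+2$ to $B_0$ or to $\overline{B_0}$. The two halves of $A$ contribute opposite angles, and $h_\emptyset$ contributes $-\pi$. So the braid of this block is equivalent to $g_S\,\zeta^{-1/2-w(B_0)}$.

Let $\Theta=F\,B_1\,\overline F\,B_1$, and let $\Theta^{-1}$ denote $F\,\overline{B_1}\,\overline F\,\overline{B_1}$. These two words have opposite drifts and opposite winding numbers. The word
$$\Theta^{k}\ (F\,B_0\,A\,\overline{B_0})\ \Theta^{k'-k}\ (\overline F\,B_0\,A\,\overline{B_0})\ \Theta^{-k'}$$
has drift zero, so it is a program. By our choice of $B_1$, we can take $k$ and $k'$ so that its two passings are $h_S$ and $h_{S'}$, for any initial or final segments $S$ and $S'$. All the phases remain in $I$. The braid is equivalent to
$$\zeta^{n_1}\,g_S\,\zeta^{n_2}\,g_{S'}\,\zeta^{n_3},\qquad n_1+n_2+n_3=-1,$$
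where the $n_i$ do not depend on $N$. If $S$ and $S'$ are empty we get $\zeta^{-1}$, and if they contain all the pairs we get $\zeta$. Taking $S'$ empty and composing with these two programs, we get $g_S$. By lemma \ref{generators}, every element of $G$ is obtained by concatenation from a fixed finite list of programs.

These finitely many programs impose strict inequalities on the phases, and they give the constant $\mu$. The estimates of lemmas \ref{glue} to \ref{switch} involve only adjacent loops. So they hold for each pair $(U_i,D_j)$, whatever these balls do elsewhere.
\EPf

\subsection{Changing the shape of a train}

A {\em shape} is an $m$-tuple $(\gamma_i)$ of real numbers, up to a common translation. We call it {\em generic} if no number $\gamma_i-\gamma_j+n$, with $i\ne j$ and $n=0,\pm1$, is a difference $t-t'$ such that $c(t)=c(t')$ or $o(t)=o(t')$. These differences form a countable closed set, so the generic shapes are open and dense. We say that loops $e_1,\ldots,e_m$ have {\em margin} $\mu$ if
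$$e_i(t+s)\ne e_j(t)\qquad\mbox{for } i\ne j,\quad t\in\RR,\quad|s|\le\mu .$$

\begin{lemma}\label{shape}
Let $\gamma^-$ and $\gamma^+$ be generic shapes. There exists $\mu>0$ such that, for every $\eps>0$, there are loops $e_1,\ldots,e_m$ of margin $\mu$ whose shapes $(\theta^\pm(e_i))$ are within $\eps$ of $\gamma^\pm$.
\end{lemma}
\Pf
Let one ball follow $c*_Nc$ while the others follow $c*_{N+1}c$, or conversely. We call this a {\em step}. After renumbering the turns, it changes one coordinate of the shape by $\pm(\eps_N-\eps_{N+1})$. By lemma \ref{glue}(c), this number tends to $0$ and is nonzero infinitely often. By the definition of a generic shape, all the steps with $N$ large have a common margin, as long as the shape stays in a small ball around $\gamma^-$ or $\gamma^+$.

Since the lags are dense, there are $m$ loops on distinct orbits which lead from a shape in the first ball to a shape in the second. Only countably many time shifts make two of them collide. After small translations of time, they have a positive margin.

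We precede and follow these loops by finitely many steps, so as to come within $\eps/2$ of $\gamma^\pm$. Then we glue with long junctions. The margin is bounded below independently of $\eps$.
\EPf

\section{Proof of the theorem}

\begin{theorem}\label{th:main}
Let $\Omega$ be a table with a horseshoe. Every knot (or link) is a billiard knot (or link) in $\Omega\times[0,1]$.
\end{theorem}
\Pf
Let $m$ and $\pi$ come from a bridge position of our link. We choose generic shapes $\delta$ and $\delta'$ satisfying (\ref{delta}). Lemma \ref{shape} gives loops $e_i$ leading from the shape $(\delta'_i)$ to $(\delta_i)$, and loops $f_i$ leading from $(\delta_i)$ to $(\delta'_{\pi(i)})$, up to an error $\eps$. Let $\mu$ be smaller than their margins and than the constant of proposition \ref{program}. It does not depend on $\eps$, and we take $\eps$ much smaller than $\mu/m$ and than the gaps in (\ref{delta}).

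We replace $e_i$ by $o*e_i*c$ and $f_i$ by $o*f_i*c$, with long junctions of equal lengths. This preserves the shapes and the margins up to negligible errors, and now all the motions $(e_i,e_j)$ and $(f_i,f_j)$ are stages. By (\ref{delta}), the lags of the $e_i$ are distinct modulo $1$, so these loops lie on distinct orbits. The same is true of the $f_i$.

Let $d$ be the drift of $B_1$. We translate the times of all the $e_i$ by one constant, and those of all the $f_i$ by another. We do this so that, up to $O(\eps)$, the exit phase of $(e_i,e_j)$ is $\sigma_*-d+\delta_i+\delta'_j$, and the entry phase of $(f_i,f_j)$ is $\sigma_*+\delta_i+\delta'_{\pi(j)}$.

\pn
{\em The plane trajectories.}
Let $(a_1,b_1),\ldots,(a_n,b_n)$ be the connector $B_1$ followed by a program. For each cycle of $\pi$, we glue the cyclic sequence
$$\ldots,\ e_i,\ a_1,\ldots,a_n,\ f_i,\ b_n,\ldots,b_1,\ e_{\pi(i)},\ \ldots$$
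with the lengths prescribed in section 4. We obtain periodic trajectories in $\Omega$. On them we mark the points corresponding to the $e_i(0)$ and the $f_i(0)$.

Let $\Sigma$ be the sum of the $n+1$ junction lengths. When $N\to\infty$, the arcs between consecutive marks have the lengths
$$\Sigma-\sum_k\ell(a_k)+\theta^-(f_i)-\theta^+(e_i)+o(1),\qquad
\Sigma-\sum_k\ell(b_k)+\theta^-(e_{\pi(i)})-\theta^+(f_i)+o(1).$$
A program has drift zero, so $\sum\ell(a_k)-\sum\ell(b_k)=d$. Hence the differences between these $2m$ lengths tend to limits which are $O(\eps)$, and which do not depend on the program.

Let us move the marks so that they cut each trajectory into arcs of equal length. The $k$-th mark is moved by $\rho_k+\varphi+o(1)$. Here $\rho_k=O(m\eps)$ does not depend on the program, and $\varphi\in(0,\eps)$ is a free parameter.

\pn
{\em The heights.}
We give the height $0$ to the marks near the $e_i(0)$ and the height $1$ to the marks near the $f_i(0)$. We interpolate linearly in arc length. The slope has constant absolute value along each component. So we obtain periodic billiard trajectories in $\Omega\times[0,1]$, provided that no mark is a bounce.

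Let us now regard the height as a time, rescaled so that the balls have speed $1+O(1/N)$. The ascending and descending arcs become two trains of $m$ balls. Each ball is early or late by $O(m\eps)$, which is much less than $\mu$.

Near the floor, the balls converge when $N\to\infty$ to $e_i(\rho_i+\varphi\pm t)$, $t\ge0$. Two balls of the same train do not collide, because of the margin. An ascending ball and a descending ball collide, other than at their common starting point, only if $2\varphi+\rho_i+\rho_j$ belongs to a countable set. The same holds near the ceiling. We fix $\varphi$ outside these countable sets, and so that no mark is a bounce.

For large $N$, the part of our curve from the floor to the position $R$ is then a trivial tangle, and so is the part from the last position $\overline R$ to the ceiling. These tangles depend neither on $N$ nor on the program. Up to equivalence, the contribution of the first connector does not either, as in the proof of proposition \ref{program}. We include it in the lower tangle.

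The two tangles join the labels as in lemma \ref{plat}. This lemma gives an element $g\in G$ which produces our link, and proposition \ref{program} gives a program which realizes $g$. Taking $N$ large completes the proof.
\EPf

\begin{corollary}\label{cor}
Every knot (or link) is a billiard knot (or link) in $\Omega\times[0,1]$ in each of the following cases.

{\rm (a)} $\Omega$ is an oval whose billiard map has positive topological entropy.

{\rm (b)} $\Omega$ is an oval, and some number in $(0,1)$ is not the rotation number of an essential invariant curve.

{\rm (c)} $\Omega$ belongs to a certain open and dense set of ovals, for the $C^\infty$ topology.

{\rm (d)} $\Omega$ is strictly convex and its curvature vanishes somewhere, as for $x^4+y^4\le1$.
\end{corollary}
\Pf
By Katok's theorem \cite{Ka}, a smooth surface diffeomorphism with a compact invariant set of positive entropy has a horseshoe. This gives (a).

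Angenent \cite{An} proved that an area preserving twist map of zero entropy has an essential invariant curve for each rotation number in its rotation interval. So (b) follows from (a).

A generic oval has a transverse homoclinic orbit (Xia and Zhang \cite{XZ}), and such an orbit persists under perturbation. This gives (c). See also \cite{BDDGT}, and \cite{BFLS} for analytic ovals.

In case (d), Mather \cite{Ma} proved that there is no essential invariant curve, so the open phase annulus is a Birkhoff region of instability. It contains periodic points with different rotation numbers. By \cite[Proposition D]{LT}, it contains a compact invariant set of positive entropy, and we conclude by Katok's theorem.
\EPf

\end{document}
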